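\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calQ}{\mathcal{Q}}

\title{On the convexity of cross-section bodies and floating bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We examine what remains of Busemann's convexity theorem when the central section is replaced by a R\'enyi entropy or by a quantile of a marginal. We show that the $q$-cross-section bodies of Gardner and Giannopoulos are not always convex in the range $-1<q<1$: there are counterexamples in every dimension $n\ge4$ when $q$ is close to $-1$. We also disprove, for every finite positive order, the conjecture of Madiman, Melbourne and Xu on R\'enyi entropies of symmetric convex measures. In the positive direction, we extend the Meyer--Reisner theorem on floating bodies to all symmetric convex measures, and we show that the concavity assumption is sharp in the plane.
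\end{abstract}

\tableofcontents

\section{Introduction}

Busemann's theorem is one of the places where Convex Geometry and Information Theory ask the same questions. It says that the volumes of the central hyperplane sections of a symmetric convex body form the radial function of a convex body \cite{Bus49}. To read it in terms of entropy, associate with a real random variable $X$ of density $\rho$ the quantities
\[
N_p(X)=\Big(\int_\R\rho^p\Big)^{\frac1{1-p}},\qquad N_1(X)=e^{-\int\rho\log\rho},\qquad N_\infty(X)=\|\rho\|_\infty^{-1},
\]
which are the exponentials of its R\'enyi entropies. The theorem then states that, for $p=\infty$ and $Z$ uniform on a symmetric convex body in $\R^n$,
\begin{equation}\label{eq:norm}
u\mapsto N_p(\langle Z,u\rangle)\quad\text{is a norm on }\R^n.
\end{equation}
For $p=\infty$, this was extended by Ball \cite{Bal88} to symmetric log-concave vectors, and later to symmetric convex measures, which may have heavy tails (see \cite{Bob10,MMX17}). Ball, Nayar and Tkocz \cite{BNT16} proposed \eqref{eq:norm} for $p=1$ and $Z$ symmetric and log-concave, and showed that $N_1^{1/5}$ is then subadditive. Our concern is with what happens when either symmetry or log-concavity is given up.

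Without symmetry, the problem is older and was stated geometrically. For a convex body $K$ in $\R^n$ and $q>-1$, Gardner and Giannopoulos \cite{GG99} defined the $q$-cross-section body $C_qK$ by its radial function
\begin{equation}\label{eq:Cq}
\rho_{C_qK}(u)=\left(\frac1{|K|}\int_K|K\cap(x+u^\perp)|_{n-1}^q\,dx\right)^{1/q},\qquad u\in S^{n-1}.
\end{equation}
Its convexity is equivalent to \eqref{eq:norm} for $p=1+q$ and $Z$ uniform on $K$. The limit $q=\infty$ is the cross-section body, which is convex in $\R^3$ by a theorem of Meyer \cite{Mey99}, but not always in dimension $n\ge4$, as shown by Brehm \cite{Bre99}. Gardner and Giannopoulos proved that $C_1K$ is always convex and that convexity fails in general for $q>1$. This leaves the following problem:
\begin{equation}\label{eq:GG}
\text{is $C_qK$ convex for every convex body $K$ and every $-1<q<1$?}
\end{equation}
There were good reasons to expect a positive answer. Convexity holds at both ends of the interval, since the limit $q=-1$ is a dilate of the polar of $K-K$. It holds for every $q$ in the plane, where $C_qK$ is a rotated dilate of the radial mean body $R_qK$. Indeed, Gardner and Zhang \cite{GZ98} proved that radial mean bodies are convex for $q\ge0$, and the range $-1<q<0$ was recently settled by Haddad \cite{Had} in the plane and by Langharst \cite{Lan26} in all dimensions. Our main result is that the answer to \eqref{eq:GG} is nevertheless negative. We construct a convex body $K\subset\R^n$ with $C_qK$ not convex whenever $n\ge4$ and $-1<q\le-29/30$, and whenever $n\ge36$ and $-1<q\le-5/6$.

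The second part of the paper keeps symmetry and allows heavy tails. Madiman, Melbourne and Xu \cite[Conjecture 3.22]{MMX17} conjectured that every symmetric $\kappa$-concave vector $(X,Y)$ in $\R^2$ satisfies
\begin{equation}\label{eq:MMX}
N_p(X+Y)\le N_p(X)+N_p(Y)
\end{equation}
for $p\in[1,\infty]$. Li \cite{Li18} stated the conjecture for all $p\in[0,\infty]$, and verified it for $p=0$ and, in the log-concave case, for $p=2$. We show that it is false for each $0<p<\infty$. It fails as soon as $\kappa<-1$, and for $p<1$ as soon as $\kappa<-p/(2-p)$. Bobkov and Madiman \cite{BM13} had found a related obstruction to reverse entropy power inequalities, for independent summands with heavy-tailed convex distributions. That result does not decide \eqref{eq:MMX}, where the joint law has to be convex and symmetric.

There is another strengthening of Busemann's theorem, which behaves much better. Let $Q_\alpha(X)$ be the $\alpha$-quantile of $|X|$. Meyer and Reisner \cite{MR91} proved that, for $Z$ uniform on a symmetric convex body and $0<\alpha<1$,
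\begin{equation}\label{eq:MR}
u\mapsto Q_\alpha(\langle Z,u\rangle)\quad\text{is a norm on }\R^n.
\end{equation}
In other words, Dupin's floating bodies exist and are convex. Bobkov \cite{Bob10} obtained \eqref{eq:MR} for symmetric $\kappa$-concave vectors with $\kappa\ge-1$. We remove the restriction on $\kappa$. Thus, for $\kappa<-1$, quantiles still define norms while entropies need not.

The three results rest on one method, which has a parallel in the work of Fradelizi, Madiman, Meyer and Zvavitch on Minkowski sums of zonoids \cite[Section 3]{FMMZ24}. They showed that, on a class with enough invariance, an inequality for sums is equivalent to a local second-order inequality. The local inequality can be normalized by a linear map, and then either proved or tested on a perturbation. We carry out a similar scheme for marginals of measures. We do not determine the exact set of $q$ in \eqref{eq:GG}, nor the exact threshold for $\kappa$ in \eqref{eq:MMX}. None of our counterexamples is both symmetric and log-concave.

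Here is the plan. Section~\ref{sec:prelim} recalls the facts on convex measures that we need. In Section~\ref{sec:equiv}, we reduce the triangle inequality to its local form and compute the second variations of entropies and quantiles. Section~\ref{sec:cross} contains the counterexample to \eqref{eq:GG}. In Section~\ref{sec:convex}, we first prove \eqref{eq:MR} for all symmetric convex measures, and then disprove \eqref{eq:MMX}.

\section{Preliminaries on convex measures}\label{sec:prelim}

A convex body is a compact convex set with interior points. We use $|\cdot|$ both for volume and for the Euclidean norm. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. All random vectors have a density, and $Z$ is called symmetric if $Z$ and $-Z$ have the same law.

Let $\kappa\in[-\infty,0]$. A random vector with law $\mu$ is $\kappa$-concave if
\[
\mu(\lambda A+(1-\lambda)B)\ge\big(\lambda\mu(A)^\kappa+(1-\lambda)\mu(B)^\kappa\big)^{1/\kappa}
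\]
for all $\lambda\in(0,1)$ and all compact sets $A,B$ of positive measure. The right-hand side is a geometric mean for $\kappa=0$ (log-concave measures) and a minimum for $\kappa=-\infty$ (convex measures). These classes grow as $\kappa$ decreases, and they are preserved by surjective linear maps. By Borell's theorem \cite{Bor75}, for $-\infty\le\kappa<0$, a random vector in $\R^n$ is $\kappa$-concave if and only if it has a density
\begin{equation}\label{eq:borell}
f=W^{-\beta},\qquad \beta=n-\frac1\kappa,
\end{equation}
where $W$ is positive and convex on an open convex set, and infinite outside it. Changing $W$ on the boundary of this set, we may take it lower semicontinuous. If the vector is symmetric, then $W$ is even and $W\ge W(0)>0$.

For $0<\alpha<1$, we define $Q_\alpha(X)$ by $\P(|X|\le Q_\alpha(X))=\alpha$. This number is unique when the support of $X$ is a symmetric interval. In that case, if $X_j\to X$ in distribution, then $Q_\alpha(X_j)\to Q_\alpha(X)$. Both functionals $\Phi=N_p$ and $\Phi=Q_\alpha$ satisfy
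\begin{equation}\label{eq:hom}
\Phi(\lambda X)=|\lambda|\,\Phi(X),
\end{equation}
with the convention $\Phi(0)=0$.

Finally, let $Z$ be uniform on a convex body $K$ and let $u\in S^{n-1}$. The density of $\langle Z,u\rangle$ at $s$ is $|K\cap(su+u^\perp)|_{n-1}/|K|$. Hence Fubini's theorem turns \eqref{eq:Cq} into $\rho_{C_qK}(u)=|K|/N_{1+q}(\langle Z,u\rangle)$. By \eqref{eq:hom}, the Minkowski functional of $C_qK$ is
\begin{equation}\label{eq:gauge}
\|u\|_{C_qK}=\frac{N_{1+q}(\langle Z,u\rangle)}{|K|},\qquad u\in\R^n.
\end{equation}

\section{Equivalent forms of the triangle inequality}\label{sec:equiv}

\subsection{Linearly invariant classes}

We begin with the counterpart, for marginals, of the equivalences in \cite[Section 3]{FMMZ24}.

\begin{thm}\label{thm:equiv}
Let $\calC$ be a class of random vectors in $\R^2$ which is stable under invertible linear maps. Let $\Phi$ satisfy \eqref{eq:hom}, and be positive and finite on their non-zero marginals. The following statements are equivalent.
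\begin{enumerate}
\item $\Phi(X+Y)\le\Phi(X)+\Phi(Y)$ for every $(X,Y)\in\calC$.
\item $u\mapsto\Phi(\langle Z,u\rangle)$ is a norm for every $Z\in\calC$.
\item $t\mapsto\Phi(X+tY)$ is convex for every $(X,Y)\in\calC$.
\end{enumerate}
If the functions in 3. are of class $C^2$, these statements are also equivalent to
\begin{enumerate}
\item[4.] $\frac{d^2}{dt^2}\Phi(X+tY)\big|_{t=0}\ge0$ for every $(X,Y)\in\calC$.
\end{enumerate}
\end{thm}

\begin{proof}
$1.\Rightarrow2.$: For linearly independent $u,v$, apply 1. to $(\langle Z,u\rangle,\langle Z,v\rangle)$. For dependent $u,v$, use \eqref{eq:hom}.

$2.\Rightarrow3.$: A norm is convex on every line.

$3.\Rightarrow1.$: Apply 3. to $(X+Y,X-Y)$ at the points $t=-1,0,1$.

$3.\Leftrightarrow4.$: The second derivative at $t_0$ for $(X,Y)$ is the second derivative at $0$ for $(X+t_0Y,Y)$.
\end{proof}

\subsection{Second variations}

We compute the derivative in 4. in two settings. For entropies we work on the triangle
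\[
\Delta=\{(x,y):\ 0<y<1-|x|\}.
\]
We express the entropy through the masses of the rays that run from a point of $\Delta$ down to its base, in the spirit of the treatment of radial mean bodies in \cite{GZ98}.

\begin{prop}\label{prop:ray}
Let $0<p<1$ and $\nu>0$. Let $(X,Y)$ have a density on $\Delta$ proportional to $g(x,y)=y^\nu\gamma(x,y)$, where $\gamma$ is positive and $C^2$ on $\overline\Delta$. Set
\[
r_j(x,y)=\int_0^y(y-s)^j\,\partial_x^jg(x,s)\,ds\quad(j=0,1,2),\qquad A=\frac{r_1}{r_0},\qquad B=\frac{r_2}{r_0}.
\]
Let $\pi$ be the probability measure on $\Delta$ with density proportional to $g\,r_0^{p-1}$. Then $\Lambda(t)=N_p(X+tY)$ is $C^2$ on $(-1,1)$, and
\begin{equation}\label{eq:ray}
\frac{\Lambda''(0)}{\Lambda(0)}=\int\big((2-p)A^2-B\big)\,d\pi+p\Big(\int A\,d\pi\Big)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $|t|<1$. The function $s\mapsto|c-ts|+s$ is increasing. Hence the line $x+ty=c$ meets $\Delta$ only when $|c|<1$, and then along a segment $\{(c-ts,s):0<s<y_c\}$. Up to a factor independent of $t$, the density of $X+tY$ is $\rho_t(c)=\int_0^{y_c}g(c-ts,s)\,ds$. Therefore
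\[
\rho_t(c)^p=p\int_0^{y_c}g(c-ty,y)\Big(\int_0^yg(c-ts,s)\,ds\Big)^{p-1}dy.
\]
Integrating in $c$ and substituting $x=c-ty$, we get
\[
G(t):=\int\rho_t^p=p\int_\Delta g(x,y)\,r(t;x,y)^{p-1}\,dx\,dy,
\]
where
\[
r(t;x,y)=\int_0^yg(x+t(y-s),s)\,ds.
\]
Uniformly in $t$, we have $r\asymp y^{\nu+1}$ and $|\partial_tr|+|\partial_t^2r|\le Cr$. Since $y^{p(\nu+1)-1}$ is integrable, we may differentiate twice under the integral sign. At $t=0$ we have $\partial_t^jr=r_j$, so that
\[
\frac{G'(0)}{G(0)}=(p-1)\int A\,d\pi,\qquad \frac{G''(0)}{G(0)}=(p-1)\int\big(B+(p-2)A^2\big)\,d\pi.
\]
Now $\Lambda$ is a constant multiple of $G^{1/(1-p)}$. Thus
\[
\frac{\Lambda''}{\Lambda}=\frac1{1-p}\frac{G''}G+\frac p{(1-p)^2}\Big(\frac{G'}G\Big)^2,
\]
and \eqref{eq:ray} follows.
\end{proof}

\begin{rem}\label{rem:hardy}
The right-hand side of \eqref{eq:ray} equals $\int(2A^2-B)\,d\pi-p\operatorname{Var}_\pi(A)$. When $g$ is log-concave, Ball's theorem \cite{Bal88} says that $1/r$ is convex in $t$, that is, $2A^2-B\ge0$. So the local form of \eqref{eq:norm} is an inequality of Poincar\'e type. In Section~\ref{sec:cross} we violate it with the power functions that are commonly used to show the sharpness of Hardy's inequality.
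\end{rem}

For quantiles, let $\calS$ be the class of random vectors in $\R^2$ with a density $f=W^{-2}$, where $W$ is even, convex and $C^1$, and
\[
W(z)\asymp(1+|z|)^8,\qquad|\nabla W(z)|\le C(1+|z|)^8.
\]
This class is stable under invertible linear maps. The next formula is a version of the classical expression for the curvature of a surface of flotation.

\begin{prop}\label{prop:quant}
Let $(X,Y)\in\calS$ have density $f$, and set
\[
\rho(x)=\int f(x,y)\,dy,\qquad m(x)=\frac1{\rho(x)}\int yf(x,y)\,dy.
\]
Then $Q(t)=Q_\alpha(X+tY)$ is of class $C^2$ and, at the point $x=Q(0)>0$,
\[
\rho(x)\,Q''(0)=-\int(y-m(x))^2\,\partial_xf(x,y)\,dy.
\]
\end{prop}

\begin{proof}
Let $F(x,t)=\P(X+tY\le x)$. By symmetry, $Q(t)$ is the solution of $F(Q(t),t)=(1+\alpha)/2$. Since $f$ and $\nabla f$ are $O((1+|z|)^{-16})$, the function $F$ is $C^2$, and $\partial_xF>0$. At $t=0$ we have $\partial_xF=\rho$, $\partial_tF=-\rho m$, and
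\[
\partial_x^2F=\int\partial_xf\,dy,\qquad\partial_x\partial_tF=-\int y\,\partial_xf\,dy,\qquad\partial_t^2F=\int y^2\,\partial_xf\,dy.
\]
Implicit differentiation gives $Q'(0)=m(x)$ and
\[
\rho\,Q''(0)=-\big(m^2\,\partial_x^2F+2m\,\partial_x\partial_tF+\partial_t^2F\big),
\]
which is the claim.
\end{proof}

\section{Cross-section bodies}\label{sec:cross}

\subsection{Perturbing a flat direction}

If $g$ does not depend on $x$, then $A=B=0$ and \eqref{eq:ray} vanishes. We perturb such a density, adding just enough concavity in $x$ for it to remain the marginal of a convex body.

Fix an integer $d\ge2$ and numbers $a,p\in(0,1)$, and put $\nu=ad$. Let $\sigma$ be the probability measure on $(0,1)$ with density proportional to $y^{p(\nu+1)-1}(1-y)$. For a function $\eta$ on $(0,1]$, define
\begin{align*}
A_\eta(y)&=\frac{\nu+1}{y^{\nu+1}}\int_0^y(y-s)\,s^{\nu-a}\,\eta(s)\,ds,\\
B_\eta(y)&=\frac{\nu+1}{y^{\nu+1}}\int_0^y(y-s)^2\,s^{\nu-2a}\left(\frac{d-1}d\,\eta(s)^2-\frac{s^2\eta'(s)^2}{\nu(1-a)}\right)ds,\\
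\calQ(\eta)&=\int\big((2-p)A_\eta^2-B_\eta\big)\,d\sigma+p\Big(\int A_\eta\,d\sigma\Big)^2.
\end{align*}

\begin{lem}\label{lem:perturb}
Suppose that $\calQ(\eta)<0$ for some $\eta\in C^\infty([0,1])$ which vanishes near $0$. Then there is a convex body $K\subset\R^{d+2}$ such that $C_{p-1}K$ is not convex.
\end{lem}

\begin{proof}
Fix $0<\delta<-d\,\calQ(\eta)$. For small $\eps>0$ and $(x,y)\in\overline\Delta$, let
\[
\psi_\eps(x,y)=y^a+\eps x\,\eta(y)-\frac{\eps^2x^2}2\,\zeta(y),\qquad\zeta(y)=\frac{y^{2-a}\eta'(y)^2}{a(1-a)}+\delta y^a.
\]
Since $\eta$ vanishes near $0$, the function $\psi_\eps/y^a$ is smooth on $\overline\Delta$, and it tends uniformly to $1$ as $\eps\to0$.

We first check that $\psi_\eps$ is concave when $\eps$ is small. We have $\partial_x^2\psi_\eps=-\eps^2\zeta<0$ on $\Delta$, so it suffices to show that the Hessian determinant is positive. Choose $\tau>0$ such that $\eta=0$ on $[0,\tau]$. For $y\le\tau$, we have $\psi_\eps=y^a(1-\delta\eps^2x^2/2)$, and the determinant equals
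\[
\delta\eps^2y^{2a-2}\big(a(1-a)+O(\eps^2)\big).
\]
For $y\ge\tau$, it equals
\[
\eps^2\big(a(1-a)y^{a-2}\zeta-\eta'^2\big)+O(\eps^3)=\delta\eps^2a(1-a)y^{2a-2}+O(\eps^3).
\]
The error terms are uniform in both regions, and concavity follows. Therefore
\[
K_\eps=\{(x,y,w)\in\overline\Delta\times\R^d:\ |w|\le\psi_\eps(x,y)\}
\]
is a convex body.

Let $(X,Y)$ be the first two coordinates of a uniform point of $K_\eps$. Their density is proportional to $g_\eps=\psi_\eps^d$, to which Proposition~\ref{prop:ray} applies. Uniformly on $\Delta$, we have $g_\eps=y^\nu(1+O(\eps))$ and
\begin{align*}
\partial_xg_\eps&=\eps d\,y^{\nu-a}\eta+O(\eps^2y^\nu),\\
\partial_x^2g_\eps&=\eps^2\big(d(d-1)y^{\nu-2a}\eta^2-d\,y^{\nu-a}\zeta\big)+O(\eps^3y^\nu)\\
&=\eps^2d^2y^{\nu-2a}\left(\frac{d-1}d\,\eta^2-\frac{y^2\eta'^2}{\nu(1-a)}\right)-\eps^2\delta d\,y^\nu+O(\eps^3y^\nu).
\end{align*}
It follows that $r_0=y^{\nu+1}(1+O(\eps))/(\nu+1)$. Hence the law of $y$ under $\pi$ tends to $\sigma$ in total variation and, uniformly on $\Delta$,
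\[
\frac A\eps\longrightarrow d\,A_\eta,\qquad\frac B{\eps^2}\longrightarrow d^2B_\eta-\delta d\,\frac{\nu+1}{y^{\nu+1}}\int_0^y(y-s)^2s^\nu\,ds.
\]
These limits are bounded functions, and the second one is at least $d^2B_\eta-\delta d$. By \eqref{eq:ray}, the function $\Lambda_\eps(t)=N_p(X+tY)$ satisfies
\[
\lim_{\eps\to0}\frac{\Lambda_\eps''(0)}{\eps^2\Lambda_\eps(0)}\le d^2\calQ(\eta)+\delta d<0.
\]
By \eqref{eq:gauge}, $\Lambda_\eps(t)/|K_\eps|$ is the Minkowski functional of $C_{p-1}K_\eps$ at $e_1+te_2$. For small $\eps$, this functional is not convex.
\end{proof}

\subsection{The counterexample}

It remains to find a function $\eta$ with $\calQ(\eta)<0$.

\begin{lem}\label{lem:hardy}
Let $b_*=p(\nu+1)/2$, and suppose that
\begin{equation}\label{eq:crit}
b_*(\nu+1-b_*)<(1-a)(\nu-1-2b_*).
\end{equation}
Then $\calQ(\eta)<0$ for some $\eta\in C^\infty([0,1])$ which vanishes near $0$.
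\end{lem}

\begin{proof}
The left-hand side of \eqref{eq:crit} is positive, so $\nu-1-2b_*>0$. For $0<b\le b_*$, let $\eta_b(y)=y^{a-1-b}$. Then
\[
\frac{d-1}d\,\eta_b^2-\frac{s^2\eta_b'^2}{\nu(1-a)}=\Theta_b\,s^{2a-2-2b},
\]
where, using $1/d=a/\nu$,
\[
\Theta_b=\frac{d-1}d-\frac{(1-a+b)^2}{\nu(1-a)}=\frac1\nu\Big(\nu-1-2b-\frac{b^2}{1-a}\Big).
\]
Evaluating the beta integrals, we find $A_{\eta_b}=\mathsf a_b\,y^{-b}$ and $B_{\eta_b}=\mathsf b_b\,y^{-2b}$, with
\[
\mathsf a_b=\frac{\nu+1}{(\nu-b)(\nu+1-b)},\qquad\mathsf b_b=\frac{2(\nu+1)\,\Theta_b}{(\nu-1-2b)(\nu-2b)(\nu+1-2b)}.
\]
For $b<b_*$, the function $y^{-2b}$ is $\sigma$-integrable, and
\begin{equation}\label{eq:Qb}
\calQ(\eta_b)=\big((2-p)\mathsf a_b^2-\mathsf b_b\big)\int y^{-2b}\,d\sigma+p\,\mathsf a_b^2\Big(\int y^{-b}\,d\sigma\Big)^2.
\end{equation}

At $b=b_*$ we have $2-p=2(\nu+1-b)/(\nu+1)$, which gives
\[
\frac{\mathsf b_b}{(2-p)\mathsf a_b^2}=\left(1-\frac{b^2}{(1-a)(\nu-1-2b)}\right)\cdot\frac{(\nu-b)^2}{\nu(\nu-2b)}\cdot\frac{\nu+1-b}{\nu+1-2b}.
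\]
The middle factor is at least $1$. By \eqref{eq:crit}, the first factor is greater than $1-\frac b{\nu+1-b}$, which is the reciprocal of the third. So $(2-p)\mathsf a_{b_*}^2-\mathsf b_{b_*}<0$. As $b$ increases to $b_*$, the first integral in \eqref{eq:Qb} tends to infinity, while the second stays bounded. We can therefore fix $b<b_*$ with $\calQ(\eta_b)<0$.

Finally, we cut off the singularity. Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\eta_{b,\tau}(y)=\chi(y/\tau)\eta_b(y)$. Uniformly in $\tau>0$,
\[
|\eta_{b,\tau}(y)|+y\,|\eta_{b,\tau}'(y)|\le Cy^{a-1-b}.
\]
Since $\nu-2-2b>-1$, dominated convergence shows that $A_{\eta_{b,\tau}}\to A_{\eta_b}$ and $B_{\eta_{b,\tau}}\to B_{\eta_b}$ pointwise as $\tau\to0$. The same estimate bounds these functions in absolute value by $C'y^{-b}$ and $C'y^{-2b}$, respectively. A second use of dominated convergence gives $\calQ(\eta_{b,\tau})\to\calQ(\eta_b)<0$.
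\end{proof}

We can now answer \eqref{eq:GG}.

\begin{thm}\label{thm:main}
Suppose that $n\ge4$ and $-1<q\le-29/30$, or that $n\ge36$ and $-1<q\le-5/6$. Then there is a convex body $K\subset\R^n$ whose $q$-cross-section body $C_qK$ is not convex.
\end{thm}

\begin{proof}
Put $d=n-2$ and $p=1+q$. By Lemmas~\ref{lem:perturb} and \ref{lem:hardy}, it is enough to choose $\nu\in(0,d)$ so that \eqref{eq:crit} holds with $a=\nu/d$.

In the first case, take $\nu=3/2$. Then $a\le3/4$ and $b_*=5p/4\le1/24$, so
\[
b_*\Big(\frac52-b_*\Big)<\frac5{48}\le(1-a)\Big(\frac12-2b_*\Big).
\]
In the second case, take $\nu=4$. Then $a\le2/17$ and $b_*=5p/2\le5/12$, so
\[
b_*(5-b_*)\le\frac{275}{144}<\frac{65}{34}\le(1-a)(3-2b_*).\qedhere
\]
\end{proof}

The planar marginal used above is log-concave. Combining the construction with Theorem~\ref{thm:equiv}, we obtain the following entropic version.

\begin{cor}
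For every $0<p\le1/6$, there is a log-concave vector $(X,Y)$ in $\R^2$ such that $N_p(X+Y)>N_p(X)+N_p(Y)$.
\end{cor}

\begin{rem}
Condition \eqref{eq:crit} forces $1<\nu<d$, and hence $n\ge4$. This is the dimension in which cross-section bodies cease to be convex \cite{Mey99,Bre99}. The bounds on $q$ have not been optimized.
\end{rem}

Two natural cases are not reached by our construction.

\begin{ques}
Is $C_qK$ convex for every convex body $K\subset\R^3$ and every $-1<q<1$? In arbitrary dimension, is it convex for $0\le q<1$?
\end{ques}

\section{Inequalities for symmetric convex measures}\label{sec:convex}

\subsection{Quantiles and floating bodies}

In view of Proposition~\ref{prop:quant}, the local form of \eqref{eq:MR} is the following lemma. We prove it by comparing a vertical line with its reflection in the origin. Matching masses along rays, as we do here, is the device used by Busemann \cite{Bus49} and Ball \cite{Bal88}.

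\begin{lem}\label{lem:local}
Let $f$ be the density of a vector in $\calS$, and let $m$ be as in Proposition~\ref{prop:quant}. Then, for every $x>0$,
\begin{equation}\label{eq:local}
\int(y-m(x))^2\,\partial_xf(x,y)\,dy\le0.
\end{equation}
\end{lem}

\begin{proof}
Fix $x>0$ and let $k=m(x)/x$. Replace $f(x',y)$ by $f(x',y+kx')$. This shear preserves $\calS$. It changes the integral in \eqref{eq:local} by
\[
k\int(y-m)^2\,\partial_yf\,dy=-2k\int(y-m)f\,dy=0.
\]
We may thus assume that $m(x)=0$.

Write $w(y)=W(x,y)$ and $\phi=w^{-2}$, so that $\int_0^\infty s\phi(s)\,ds=\int_0^\infty s\phi(-s)\,ds$. There is then an increasing homeomorphism $T$ of $\R$, with $T(0)=0$, such that
\[
\int_0^ys\,\phi(s)\,ds=\int_0^{T(y)}s\,\phi(-s)\,ds\qquad(y\in\R).
\]
It is $C^1$ away from $0$, where it satisfies
\begin{equation}\label{eq:T}
y\,\phi(y)=T\,\phi(-T)\,T'.
\end{equation}
Moreover $|T(y)|\le C(1+|y|)$, because $\phi(y)\asymp(1+|y|)^{-16}$.

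Since $W$ is even and convex, its tangent plane at $(x,y)$ gives
\[
w(-T)=W(-x,T)\ge w(y)-2x\,\partial_xW(x,y)+(T-y)\,w'(y).
\]
Also, by \eqref{eq:T} and the inequality between arithmetic and geometric means,
\[
\frac{w(-T)}{w(y)}=\sqrt{\frac Ty\,T'}\le\frac12\Big(\frac Ty+T'\Big)\qquad(y\ne0).
\]
We have $\partial_xf=-2w^{-3}\partial_xW$ and $\phi'=-2w^{-3}w'$. The last two displays therefore yield
\[
-2x\,\partial_xf(x,y)\ge\Big(2-\frac Ty-T'\Big)\phi-(T-y)\phi'=\Big(1-\frac Ty\Big)\phi-\big((T-y)\phi\big)'.
\]
Multiply by $y^2$ and integrate by parts on each half-line. The boundary terms $y^2(T-y)\phi$ vanish at $0$ and at infinity, and we are left with
\[
-2x\int y^2\,\partial_xf\,dy\ge\int y(y-T)\phi\,dy+2\int y(T-y)\phi\,dy=\int yT\phi\,dy-\int y^2\phi\,dy.
\]
By \eqref{eq:T},
\[
\int yT\phi\,dy=\int T^2\phi(-T)\,T'\,dy=\int y^2\phi\,dy,
\]
so the right-hand side is zero.
\end{proof}

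\begin{thm}\label{thm:quant}
Let $Z$ be a symmetric random vector in $\R^n$, $n\ge2$, whose law is a convex measure. Then $u\mapsto Q_\alpha(\langle Z,u\rangle)$ is a norm for every $0<\alpha<1$.
\end{thm}

\begin{proof}
Only the triangle inequality for two linearly independent vectors needs proof. Passing to a marginal, we may assume that $n=2$. For $Z\in\calS$, the result follows from Lemma~\ref{lem:local}, Proposition~\ref{prop:quant} and Theorem~\ref{thm:equiv}. Since quantiles pass to the limit, it remains to approximate a general $Z$, in total variation, by vectors in $\calS$.

By \eqref{eq:borell}, the density of $Z$ is $W^{-2}$, with $W$ even, convex and lower semicontinuous, and $W\ge W(0)>0$. Conditioning on large discs, we may assume that $W(z)=\infty$ for $|z|>R$. The functions
\[
V_j(z)=\inf_{z'}\big\{W(z')+j|z-z'|\big\}
\]
are even, convex and $j$-Lipschitz. They are bounded below by $W(0)$, and they increase pointwise to $W$. Let $\gamma_j$ be a smooth even probability density supported in the disc of radius $j^{-2}$, and put
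\[
W_j=V_j*\gamma_j+\big(|z|^2-R^2\big)_+^4.
\]
Each $W_j$ is even, convex and $C^1$, and has the growth required in the definition of $\calS$. Since $V_j\le V_j*\gamma_j\le V_j+1/j$, we have $W_j\to W$ pointwise. Moreover,
\[
W_j\ge W(0)+(|z|^2-R^2)_+^4.
\]
By dominated convergence, $W_j^{-2}\to W^{-2}$ in $L^1$. Normalizing $W_j^{-2}$ gives the required approximation.
\end{proof}

A norm is the support function of a symmetric convex body. Taking $\alpha=1-2\delta$, we get the geometric form of the theorem.

\begin{cor}
Let $\mu$ be a symmetric convex probability measure with a density on $\R^n$, $n\ge2$, and let $0<\delta<1/2$. There is a symmetric convex body each of whose supporting hyperplanes cuts off a half-space of $\mu$-measure exactly $\delta$.
\end{cor}

One family of examples will serve for the rest of the paper. For $\beta>1$, let $U$ and $Y_\beta$ be independent, with $U$ uniform on $[-1/2,1/2]$ and $Y_\beta$ of density
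\[
\phi(y)=\frac{\beta-1}2\,(1+|y|)^{-\beta}.
\]
The joint density of $(U,Y_\beta)$ has the form $W^{-\beta}$, with $W$ even and convex. For $\beta>2$, this vector is thus $\kappa$-concave with $\kappa=-1/(\beta-2)$. For $\beta<2$, it shows that the exponent $2$ in the planar case of Theorem~\ref{thm:quant} cannot be lowered.

\begin{prop}
Let $1<\beta<2$ and $0<\alpha<1$. Then $Q_\alpha(U+tY_\beta)>Q_\alpha(U)+Q_\alpha(tY_\beta)$ for all sufficiently small $t>0$.
\end{prop}

\begin{proof}
For $0\le x\le1/2$, conditioning on $Y_\beta$ gives
\[
\P(|U+tY_\beta|\le x)\le2x\,\P(|tY_\beta|\le1)=2x\big(1-(1+1/t)^{1-\beta}\big).
\]
Hence, for small $t$ and some $c>0$, we have $Q_\alpha(U+tY_\beta)\ge\alpha/2+ct^{\beta-1}$. On the other hand, $Q_\alpha(U)+Q_\alpha(tY_\beta)=\alpha/2+tQ_\alpha(Y_\beta)$, and $\beta-1<1$.
\end{proof}

\subsection{R\'enyi entropies}

For entropies, the same family already fails within the class of convex measures. The reason is an exact formula for the second variation.

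\begin{lem}\label{lem:J}
Let $0<p<\infty$, $\beta>2$ and $p\beta>1$. For $s>0$, set
\[
D_s(x)=\int_x^{x+s}\phi,\qquad J(s)=\int_\R D_s(x)^{p-2}\,\phi(x)\,\phi(x+s)\,dx.
\]
Then $\Lambda(t)=N_p(U+tY_\beta)$ is $C^2$ on $(0,\infty)$ and, with $s=1/t$,
\begin{equation}\label{eq:J}
\Lambda''(t)=p\,\frac{\Lambda'(t)^2}{\Lambda(t)}-p\,\Lambda(t)^p\,s^3J(s).
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi(r)=r^p/(1-p)$ if $p\ne1$, and $\Psi(r)=-r\log r$ if $p=1$. In both cases, $\Psi''(r)=-pr^{p-2}$. Put $H(s)=\int\Psi(D_s(x))\,dx$.

Locally uniformly in $s>0$, we have $D_s(x)\asymp\phi(x)\asymp\phi(x+s)$. Thus all the integrands below are $O\big((1+|x|)^{-p\beta}\log(2+|x|)\big)$, and we may differentiate under the integral sign. Since $\partial_xD_s=\phi(x+s)-\phi(x)$ and $\int\partial_x\Psi(D_s)\,dx=0$,
\[
H'(s)=\int\Psi'(D_s)\,\phi(x+s)\,dx=\int\Psi'(D_s)\,\phi(x)\,dx.
\]
Differentiating the last expression gives $H''=-pJ$.

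The density of $U+tY_\beta$ is $\rho_t(\xi)=D_s\big(s(\xi-1/2)\big)$. Therefore $G(t):=\int\Psi(\rho_t)$ equals $tH(1/t)$, and
\[
G''(t)=s^3H''(s)=-p\,s^3J(s).
\]
Finally, $G=\Lambda^{1-p}/(1-p)$ if $p\ne1$, and $G=\log\Lambda$ if $p=1$. In both cases
\[
G''=\Lambda^{-p}\Lambda''-p\,\Lambda^{-p-1}\Lambda'^2,
\]
which gives \eqref{eq:J}.
\end{proof}

\begin{thm}\label{thm:MMX}
Let $0<p<\infty$ and $-\infty\le\kappa<0$, and assume one of the following:
\begin{enumerate}
\item $p>1$ and $\kappa<-1$;
\item $p=1$ and $\kappa\le-1$;
\item $p<1$ and $\kappa<-p/(2-p)$.
\end{enumerate}
Then there is a symmetric $\kappa$-concave vector $(X,Y)$ in $\R^2$ such that
\[
N_p(X)+N_p(Y)<N_p(X+Y)<\infty.
\]
\end{thm}

\begin{proof}
In the three cases, the number $2-1/\kappa$ is respectively less than $3$, at most $3$, and less than $1+2/p$. So we can choose $\beta\ge2-1/\kappa$, with $\beta>2$ and $p\beta>1$, which obeys the same upper bound. Then $Z=(U,Y_\beta)$ is symmetric and $\kappa$-concave, and $N_p$ is positive and finite on its non-zero marginals. By Theorem~\ref{thm:equiv}, applied to the class of invertible linear images of $Z$, it suffices to show that $u\mapsto N_p(\langle Z,u\rangle)$ is not a norm.

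Suppose that it is. Then $\Lambda''\ge0$ and $|\Lambda'|\le N_p(Y_\beta)$. We also have $\Lambda\ge1$, because the density of $U+tY_\beta$ is at most $1$. Hence \eqref{eq:J} gives
\begin{equation}\label{eq:bounded}
s^3J(s)\le N_p(Y_\beta)^2\qquad\text{for all }s>0.
\end{equation}

Now let $s\ge1$ and $0\le x\le s$. Then $1+x+s\ge\frac32(1+x)$, so $D_s(x)\asymp(1+x)^{1-\beta}$. Also $\phi(x+s)\asymp s^{-\beta}$. Consequently, for some $c>0$ independent of $s$,
\[
s^3J(s)\ge c\,s^{3-\beta}\int_0^s(1+x)^{(1-p)(\beta-1)-1}\,dx.
\]
As $s\to\infty$, the right-hand side is of order $s^{3-\beta}$ if $p>1$, of order $s^{3-\beta}\log s$ if $p=1$, and of order $s^{2-p(\beta-1)}$ if $p<1$. By the choice of $\beta$, it tends to infinity in each case. This contradicts \eqref{eq:bounded}.
\end{proof}

Letting $p\to0$ in the third case, we see that no amount of heavy tail is compatible with all orders at once.

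\begin{cor}
For every $\kappa<0$, there is $p>0$ such that \eqref{eq:MMX} fails for some symmetric $\kappa$-concave vector in $\R^2$.
\end{cor}

Theorem~\ref{thm:MMX} gives only necessary conditions for \eqref{eq:MMX}, and we end with the converse problem.

\begin{ques}
Fix $0<p<\infty$. For which $\kappa<0$ does \eqref{eq:MMX} hold for all symmetric $\kappa$-concave vectors? In particular, is the bound $-p/(2-p)$ the exact threshold when $p$ is small?
\end{ques}

\end{document}
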